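\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{conj}[subsubsection]{Conjecture}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
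\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\num}{\operatorname{num}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\widetilde}
\newcommand{\tl}[1]{[\![#1]\!]}
\newcommand{\lr}[1]{(\!(#1)\!)}
\newcommand{\sss}{\subsubsection}

\begin{document}

\title{Boundary minimal models that are not classically free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69; Secondary 14E18, 13D40}
\keywords{$W$-algebras; arc spaces; classical freeness; Dunkl connection}

\begin{abstract}
We prove that for every simple Lie algebra which is not simply laced, the simple principal $W$-algebra at the boundary level $-h^\vee+h^\vee/u$ is classically free for only finitely many $u$. The same follows for the simple affine vertex algebras at these levels. For $\mathfrak{so}_5$ classical freeness fails for every $u\ge 11$. The proof rests on a character identity satisfied by the arc algebra of a classically free minimal model. We show that the identity fails in type $B_2$, and carry the failure to higher rank with a complex of reflexive modules on the Cartan subalgebra.
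\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $\frg$ be a simple complex Lie algebra of rank $r$, with Weyl group $W$, Coxeter number $h$, dual Coxeter number $h^\vee$ and lacing number $r^\vee$. Throughout, $u$ is an integer with $u>h$ and $\gcd(u,r^\vee h^\vee)=1$, and $k=-h^\vee+h^\vee/u$. The simple principal $W$-algebra $V_u=\cW_k(\frg)$ is called a {\em boundary minimal model}. It is rational and $C_2$-cofinite. For $\frg=\fsl_2$ it is the Virasoro minimal model $(2,u)$.

\sss{Classical freeness}
Let $V$ be a vertex algebra and $R_V=V/C_2(V)$. The arc algebra $J_\infty R_V$ surjects onto the associated graded of $V$ for the Li filtration \cite{Li}, and $V$ is {\em classically free} if this map is an isomorphism. A Virasoro minimal model is classically free exactly when it is a boundary minimal model (van Ekeren--Heluani \cite{EH}; see also \cite{FF} and \cite{AEH}). In that case the comparison of characters is an Andrews--Gordon identity. The characters of $V_u$ are products of Andrews--Gordon type for every $\frg$, which leads to the question whether $V_u$ is always classically free. Outside the simply laced types the answer is almost always negative.

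\begin{theorem}\label{th:main}
Let $\frg$ be of type $B_r$ or $C_r$ with $r\ge2$, or of type $F_4$ or $G_2$. Then $V_u$ is not classically free for all sufficiently large $u$.
\end{theorem}

In the smallest case we can say what ``sufficiently large'' means.

\begin{theorem}\label{th:so5}
For $\frg=\fso_5$ and every $u\ge11$, the map $J_\infty R_{V_u}\to\gr V_u$ has nonzero kernel in conformal weight $2u$.
\end{theorem}

The two remaining values $u=5$ and $u=7$ give the trivial algebra and the Virasoro model $(2,7)$, which are classically free.

\sss{Comparison with the simple modules}
Put $J=J_\infty R_{V_u}$. Let $J_\ell$ be the part of $J$ of {\em order} $\ell$, that is, the part involving $\ell$ derivatives in total. For a simple module $M$, let $M_\ell$ be the graded piece lying $\ell$ steps above the lowest one.

\begin{theorem}\label{th:modules}
For any $\frg$, $u$ and $\ell$ we have
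\[
\dim J_\ell\ \ge\ \sum_M\dim M_\ell ,
\]
where $M$ runs over the simple $V_u$-modules. If $V_u$ is classically free, equality holds for all $\ell$.
\end{theorem}

Thus a classically free $V_u$ makes $J$ a flat degeneration of $\bigoplus_M M$. The case $\ell=0$ compares $R_{V_u}$ with Zhu's algebra; for classically free algebras that comparison is the subject of \cite{SZ}. Theorem~\ref{th:main} for $\frg\neq G_2$ follows from Theorem~\ref{th:modules} and the next result.

\begin{theorem}\label{th:excess}
Let $\frg$ be of type $B_r$ or $C_r$ with $r\ge 2$, or of type $F_4$. As $u\to\infty$,
\[
\dim J_6-\sum_M\dim M_6\ \ge\ \frac{u^{r-2}}{|W|}-O(u^{r-3}).
\]
\end{theorem}

In type $B_2$ the excess comes from syzygies which exist because the discriminant has two components. In higher rank we show that, up to $O(u^{r-3})$, both sides are controlled by the root subsystems of rank at most two.

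\subsection{Relation with affine vertex algebras}
Let $L_k(\frg)$ be the simple affine vertex algebra. Arakawa and Dai \cite{AD1} proved that $L_k(\fsl_2)$ is classically free at boundary levels, as expected in \cite{AEH}. Kang, Lawrie and Song \cite{KLS} conjectured the same for all simply laced $\frg$ and for the Drinfeld--Sokolov reductions. Arakawa and Dai \cite{AD2} then found the counterexamples $L_{-3n/4}(\fsl_n)$, for odd $n\ge3$, by a computer calculation. These all have denominator $4$, and their kernel vanishes over the dense nilpotent orbit, so they do not affect the $C_2$-cofinite reductions. Our examples are $C_2$-cofinite, have unbounded denominator and need no computer. They also give affine examples.

\begin{cor}\label{c:affine}
For $\frg$ and $u$ as in Theorem~\ref{th:main} or Theorem~\ref{th:so5}, the algebra $L_k(\frg)$ is not classically free.
\end{cor}

\subsection{Other cases}
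We do not decide the question for simply laced $\frg$, and apart from $\fso_5$ we give no explicit bound on $u$. Section~\ref{s:conj} contains a conjecture for small $u$.

\section{The equations of the arc algebra}

\subsection{The algebra $V_u$}
\sss{Notation}
Let $\Phi$ be the root system of $\frg$ and $\frh$ a Cartan subalgebra. We identify $\frg$ and $\frh$ with their duals by the invariant form for which long roots have square length $2$. Put
\[
S=\CC[\frh],\qquad O=S^W=\CC[e_1,\dots,e_r],\qquad d_j=\deg e_j,\qquad \Delta=\prod_{\alpha>0}\alpha .
\]
Let $P=\CC[e_{j,n}:n\ge0]$ be the arc algebra of $O$ and $e_j(t)=\sum_n e_{j,n}t^n$. For $a\in O$ we write $a(t)=\sum_n a_nt^n$ for $a$ evaluated at the series $e_j(t)$. The variable $e_{j,n}$ has {\em weight} $d_j$ and {\em order} $n$. The conformal weight is the sum of weight and order. The variable $Q$ is used for generating series, and $(Q)_\infty=\prod_{n\ge1}(1-Q^n)$.

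We use the following known results.

\begin{theorem}[\cite{KW}, \cite{FKW}, \cite{A1}, \cite{A3}, \cite{A4}]\label{th:known}
\hfill
\begin{enumerate}
\item The maximal ideal of the universal affine vertex algebra $V^k(\frg)$ is generated by a copy of the adjoint representation in conformal weight $u$, which is killed by $\frg t$.
\item The universal algebra $\cW=\cW^k(\frg)$ is freely generated by fields $E_j$ of conformal weights $d_j$. Its $C_2$-algebra is the coordinate ring $O$ of the Kostant slice, with $E_j\mapsto e_j$. Its Verma modules have PBW bases.
\item The algebra $V_u$ is the principal Drinfeld--Sokolov reduction of $L_k(\frg)$. It is rational and $C_2$-cofinite. The ideal of $R_{V_u}$ in $O$ is the restriction to the slice of the ideal of $R_{L_k(\frg)}$ in $\CC[\frg]$.
\item Let $P^\vee$ be the coweight lattice. The simple $V_u$-modules correspond to the $W$-orbits of those $\sigma\in P^\vee/uP^\vee$ with $\alpha(\sigma)\not\equiv0 \bmod u$ for all $\alpha\in\Phi$. These orbits are free, $V_u$ corresponds to $\rho^\vee$, and
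\begin{equation}\label{char}
\ch M:=\sum_\ell \dim M_\ell\,Q^\ell=\prod_{n\ge1}\Big(\frac{1-Q^{nu}}{1-Q^n}\Big)^{r}\ \prod_{\alpha\in\Phi}\ \prod_{\substack{n\ge 1\\ n\equiv\alpha(\sigma)\bmod u}}(1-Q^n).
\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{char} is the character formula of \cite{FKW} and \cite{A1}, summed by the affine denominator identity.

\subsection{The Dunkl connection}
For $\nu\in\CC$ consider the $\End(\frh)$-valued form
\[
\Omega=\nu\sum_{\alpha>0}\frac{d\alpha}{\alpha}\,\alpha\otimes\alpha .
\]
The system $df=\Omega f$ is integrable; see \cite{CHL}. Since $\sum_{\alpha>0}\alpha\otimes\alpha=h^\vee$, its local solutions are homogeneous of degree $\nu h^\vee$. The description of the $C_2$-algebra by Dunkl singular polynomials is due to Arakawa and Yan \cite{AY}. We prove the version that we need.

\begin{lemma}\label{l:dunkl}
For $\nu=u/h^\vee$ the system $df=\Omega f$ has a polynomial solution $f=\sum_jg_j\nabla e_j$, with $g_j\in O$ of degree $q_j=u+1-d_j$, such that $R_{V_u}=O/(g_1,\dots,g_r)$.
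\end{lemma}

\begin{proof}
The singular vectors of Theorem~\ref{th:known}(1) define, modulo $C_2$, an equivariant polynomial map $F:\frg\to\frg$ of degree $u$. Its components generate the ideal of $R_{L_k(\frg)}$. By Kostant's theorems $F=\sum g_j\nabla e_j$ with $g_j$ invariant, and the $\nabla e_j$ are independent at each point of the slice. Hence $R_{V_u}=O/(g_1,\dots,g_r)$. Put $f=F|_\frh$.

For $v\in\frh$, apply $vt$ to a singular vector, reduce modulo $C_2$, and evaluate at $x\in\frh$. A monomial with fewer than $u-1$ factors contributes nothing. A monomial with $u-1$ factors contains one factor $bt^{-2}$ and contributes a multiple of $([v,b],x)=0$. The remaining part is a combination of vectors $(at^{-1})^u|0\rangle$, and $vt$ sends such a vector to $uk(v,a)a^{u-1}+\binom u2[[v,a],a]a^{u-2}$ modulo $C_2$. Choose root vectors with $[X_\alpha,X_{-\alpha}]=\alpha$. We obtain
\[
k\,\partial_vF+\sum_{\alpha>0}\alpha(v)\alpha(x)\,\partial_{X_\alpha}\partial_{X_{-\alpha}}F=0\quad\text{on }\frh .
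\]
Differentiating the identity $dF_z([X_\alpha,z])=[X_\alpha,F(z)]$ along $X_{-\alpha}$ gives
\[
\alpha(x)\,\partial_{X_\alpha}\partial_{X_{-\alpha}}F=\partial_\alpha f-\frac{\alpha(f)}{\alpha(x)}\,\alpha .
\]
Therefore $(k+h^\vee)\partial_vf=\sum_{\alpha>0}\alpha(v)\alpha(f)\alpha/\alpha(x)$, which is the required equation.
\end{proof}

So $J=P/I$, where $I$ is generated by the coefficients $g_{j,n}$ of the series $g_j(t)$. The $g_j$ have no common zero other than the origin, because $V_u$ is $C_2$-cofinite.

\sss{The module $N$}\label{sss:N}
Let $x(t)=x+x_1t+\cdots$ be the universal arc in $\frh$, and let $\cF=S\otimes\cF_+$ be the arc algebra of $S$, where $\cF_+=\CC[x_1,x_2,\dots]$. It contains $P$. For arbitrary $\nu$, let $\Psi(t)\in\End(\frh)\otimes\cF[1/\Delta]\tl t$ be the parallel transport along $x(t)$:
\[
\Psi'(t)=\Omega_{x(t)}(x'(t))\,\Psi(t),\qquad \Psi(0)=1 .
\]
Let $\varepsilon_j\in\frh^*\otimes S[1/\Delta]$ be the basis dual to the $\nabla e_j$. Writing covectors as rows, we define
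\[
\xi_j(t)=\sum_n\xi_{j,n}t^n=\varepsilon_j(x(t))\Psi(t),\qquad N=\sum_{j,n}P\,\xi_{j,n}\ \subset\ \frh^*\otimes\cF[1/\Delta].
\]
The element $\xi_{j,n}$ has order $n$ and depends polynomially on $\nu$. When $\nu=u/h^\vee$, contraction $\iota$ with $f(x)$ sends $\xi_j(t)$ to $g_j(t)$. Hence
\begin{equation}\label{coker}
J=P/\iota(N).
\end{equation}

\sss{Proof of Corollary~\ref{c:affine}}
By \cite[Section 4]{A3}, $\gr V_u$ is the restriction of $\gr L_k(\frg)$ to the arc space of the Kostant slice. Arc spaces commute with fiber products. So if $L_k(\frg)$ is classically free, then so is $V_u$. This is the reduction used in \cite[Section 4]{AD2}. \qed

\section{Filtrations on modules}

This section contains the proof of Theorem~\ref{th:modules}.

\subsection{The universal Verma module}
Let $F_w\cW$ be the span of the monomials in modes of $E_{j_1},\dots,E_{j_s}$ with $\sum d_{j_i}\le w$. Then $\gr\cW=P$. In each conformal weight this is the Li filtration up to reindexing, and the same holds for the quotient filtration on $V_u$; see \cite{A2}. Let $\cI$ be the kernel of $\cW\to V_u$. We have $I\subset\gr\cI$, with equality exactly when $V_u$ is classically free.

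Let $\MM$ be the $\cW$-module induced from the regular representation of Zhu's algebra, and let $\mathbf 1$ be its generator. Write $E_j(t)=\sum_n E_{j,n}t^{-n-d_j}$. The ordered monomials in the $E_{j,-n}$, $n\geq0$, applied to $\mathbf 1$ form a basis of $\MM$. We filter $\MM$ in the same way as $\cW$ and identify $\gr\MM$ with $P$ by $E_{j,-n}\mapsto e_{j,n}$. The level in $\MM$ becomes the order in $P$.

The modes of $a\in F_w\cW$ raise the filtration by at most $w$. They act on $\gr\MM$ as multiplication by the coefficients of $\tau(\bar a)$. Here $\bar a$ is the symbol of $a$, and $\tau:P\to P\lr t$ is the homomorphism given on generating series in $z$ by
\begin{equation}\label{tau}
e_j(z)\mapsto (t+z)^{-d_j}e_j(t+z).
\end{equation}

Let $\cK=\cI\MM$. The $V_u$-module $\MM/\cK$ is generated by its lowest level, which is Zhu's algebra of $V_u$. That algebra is commutative and $V_u$ is rational. Hence $\MM/\cK=\bigoplus_MM$, with each simple module occurring once.

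\subsection{Proof of Theorem~\ref{th:modules}}
Lift $g_j$ to an element of $\cI$ of conformal weight $q_j$. Since $\tau(g_j)=t^{-q_j}g_j(t)$, we get $I\subset\gr\cK$. This is the inequality.

Now assume $\gr\cI=I$. Filter $\cK$ by the subspaces $G_w$ spanned by the vectors $a_{(n)}m$ with $a\in \cI\cap F_i\cW$ and $m\in F_{w-i}\MM$. It suffices to show that the natural map $\gr^G\cK\to\gr\MM=P$ is injective with image $I$, for then $G_w=\cK\cap F_w\MM$ and $\gr\cK=I$.

Let $a\in\cI\cap F_i\cW$ and $b\in F_{i'}\cW$. A commutator of their modes is a combination of modes of elements of $\cI\cap F_{i+i'-1}\cW$. So $\gr^G\cK$ is a $P$-module on which the modes of $b$ again act by the coefficients of $\tau(\bar b)$. It is generated by the coefficients of the series $\lambda(\bar a)=Y(a,t)\mathbf 1\in(\gr^G\cK)\lr t$, for $\bar a\in I$. These series satisfy
\begin{equation}\label{lambda}
\lambda(\bar b\bar a)=\tau(\bar b)\lambda(\bar a),\qquad \lambda(\partial\bar a)=\partial_t\lambda(\bar a).
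\end{equation}
Write $t^{q_j}\lambda(g_j)=\sum_{n\ge0}\gamma_{j,n}t^n$. By \eqref{lambda} the $\gamma_{j,n}$ generate $\gr^G\cK$, and $\gamma_{j,n}$ maps to $g_{j,n}$. It remains to show that every relation among the $g_{j,n}$ holds among the $\gamma_{j,n}$.

In the free $P$-module on symbols $\eta_{j,n}$, let $\Sigma$ be the module of relations among the $g_{j,n}$, and $\Sigma'$ that among the $\gamma_{j,n}$. Extend $\tau$ to this free module by $\eta_j(z)\mapsto(t+z)^{-q_j}\eta_j(t+z)$. By \eqref{lambda}, all coefficients of $\tau(s)$ lie in $\Sigma'$ when $s\in\Sigma$. Since $g_j$ is homogeneous, the substitution
\[
e_j(z)\mapsto(t+z)^{d_j}e_j(z),\qquad \eta_j(z)\mapsto(t+z)^{q_j}\eta_j(z)
\]
sends $s\in\Sigma$ to a finite sum $\sum_it^is_i$ with $s_i\in\Sigma$. Following it by $\tau$ gives the translation $z\mapsto t+z$. So $s$ is the constant term of $\sum_it^i\tau(s_i)$, and $s\in\Sigma'$. \qed

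\section{The arc algebra in rank two}

In this section $\frg$ has rank two and $\nu=u/h^\vee$. The basic invariants are $A=(x,x)$ and an invariant $B$ of degree $h$. We use $A$ and $B$ as indices in place of $j$, so $q_A=u-1$ and $q_B=u+1-h$.

\subsection{A presentation of $N$}
For an invariant $e_i$ and any solution $f$, the derivative of $(\nabla e_i,f)$ along $v$ equals
\[
\operatorname{Hess}e_i(v,f)+\nu\sum_{\alpha>0}\frac{\partial_\alpha e_i}{\alpha}\,\alpha(v)\alpha(f).
\]
This is a $W$-invariant bilinear form in $v$ and $f$ with polynomial coefficients. Invariant polynomial one-forms descend to $\frh/W$. We therefore get relations
\begin{equation}\label{mu}
\mu_i(t):=\sum_j(\nabla e_i,\nabla e_j)(t)\,\xi_j'(t)+\sum_j\omega_{ij}(t)\,\xi_j(t)=0,
\end{equation}
where $\omega_{ij}$ is a polynomial one-form of degree $d_i+d_j-2$ on $\frh/W$, evaluated on the velocity of the arc. Syzygies of this kind on the first jet scheme are studied in \cite{KLS}.

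Let $\wt N$ be the $P$-module with generators $\xi_{j,n}$ and with the coefficients of \eqref{mu} as relations. We give $\xi_{j,n}$ the weight $q_j$, so that $\iota:\wt N\to N\to P$ preserves weights.

\begin{lemma}\label{l:pres}
The coefficients of the $\mu_i(t)$ are linearly independent over $P$. For fixed $\ell$ and large $u$, we have $\wt N_\ell=N_\ell$, and this is a free $O$-module.
\end{lemma}

\begin{proof}
The coefficient of $t^{n-1}$ in $\mu_i(t)$ is $n\sum_j(\nabla e_i,\nabla e_j)\xi_{j,n}$ plus terms in $\xi_{j,n'}$ with $n'<n$. The determinant of $((\nabla e_i,\nabla e_j))$ is a nonzero multiple of $\Delta^2$. This proves independence, and shows that $\wt N\to N$ is an isomorphism after inverting $\Delta^2$. It now suffices to prove that $\wt N_\ell$ is free over $O$.

For this we check that the relations of order at most $\ell$ stay independent over the domain $P/(A_0,B_0)$. It is enough to check this at the single arc $A(t)=0$, $B(t)=t$. For degree reasons the terms of \eqref{mu} with $i=j$ vanish on it. We have $(\nabla A,\nabla B)=2hB$, and along this curve the component $g_j$ of any solution is proportional to $t^{q_j/h}$. So the relations become $2(ht\,\xi_j'-q_j\xi_j)$ for $j=A,B$. Their coefficients $2(hn-q_j)\xi_{j,n}$ are independent for $n<\ell$ when $u$ is large.
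\end{proof}

\sss{Hilbert series}
From now on $\frg$ is $\fso_5$ or $G_2$. Put $m=h/2\in\{2,3\}$ and $q=q_B/2$. Since $u$ is prime to $6$, one of $q$ and $q+m-1$ is divisible by $m$. All weights are even. We say that an element of weight $2w$ and order $\ell$ has {\em bidegree} $(w,\ell)$, and we record $w$ by a variable $z$. Define $p_\ell(z)=\sum_ap_{\ell,a}z^a$ by
\[
\sum_\ell p_\ell(z)Q^\ell=\prod_{n\ge1}\frac1{(1-zQ^n)(1-z^mQ^n)},
\]
and put $p_{<\ell}=\sum_{\ell'<\ell}p_{\ell'}$. By Lemma~\ref{l:pres}, the Hilbert series of $P_\ell$ and $\wt N_\ell$ are
\begin{equation}\label{series}
\frac{p_\ell(z)}{(1-z)(1-z^m)}\qquad\text{and}\qquad \frac{(z^q+z^{q+m-1})\big(p_\ell(z)+(1-z^m)p_{<\ell}(z)\big)}{(1-z)(1-z^m)}.
\end{equation}
For fixed $n,\ell$ and large $q$ it follows that in bidegree $(2q+m-1+n,\ell)$
\begin{equation}\label{E}
\dim\wt N-\dim P=E(n,\ell):=2p_{<\ell}(1)+\sum_ap_{\ell,a}\Big(\Big\lfloor\frac{n-a}m\Big\rfloor+1\Big).
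\end{equation}
We have $p_0=1$. The other coefficients $p_{\ell,1},p_{\ell,2},\dots$ that we need are as follows.
\[
\begin{array}{c|l|l}
\ell& m=2& m=3\\ \hline
1&1,1&1,0,1\\
2&1,2,1,1&1,1,1,1,0,1\\
3&1,2,3,2,1,1&1,1,2,2,1,1,1,0,1\\
4&1,3,4,5,3,2,1,1&1,2,2,4,2,3,2,1,1,1,0,1\\
5&1,3,6,7,7,5,3,2,1,1&\\
6&1,4,8,11,11,11,7,5,3,2,1,1&
\end{array}
\]

\subsection{Syzygies}
The map $\iota$ is injective on $\Lambda^2\frh^*\otimes\cF[1/\Delta]$, and $\iota^2=0$. The Koszul syzygies come from the elements
\[
\kappa_{ab}=\xi_{B,a}\wedge\xi_{B,b}\quad(a<b)
\]
and from the coefficients of $\xi_B(t_1)\wedge\xi_A(t_2)$. We construct further syzygies for $\fso_5$.

In orthonormal coordinates $X_1,X_2$ take $B=4X_1^2X_2^2$ and $D=A^2-B=(X_1^2-X_2^2)^2$. Here $u=2q+3$. By Liouville's formula for $\det\Psi$,
\[
\xi_B(t)\wedge\xi_A(t)=\Theta(t,t),\qquad \Theta(t_1,t_2):=\Big(\frac{B(t_1)}{B_0}\Big)^{s}\Big(\frac{D(t_2)}{D_0}\Big)^{s'}\xi_{B,0}\wedge\xi_{A,0},
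\]
where $s=(\nu-1)/2=q/3$ and $s'=\nu-\frac12=(4q+3)/6$. Now
\[
\Theta(t_1,t_2)=\Big(\frac{D(t_2)}{D(t_1)}\Big)^{s'}\Theta(t_1,t_1)=\Big(\frac{B(t_1)}{B(t_2)}\Big)^{s}\Theta(t_2,t_2).
\]
So $\iota$ sends the coefficients of $\Theta(t_1,t_2)$ of order $\ell$ into $N_\ell[1/D]\cap N_\ell[1/B]$. For large $u$ this intersection is $N_\ell$, by Lemma~\ref{l:pres}. These coefficients therefore give elements of $\ker(\iota:N\to P)$.

\begin{lemma}\label{l:indep}\hfill
\begin{enumerate}
\item The $\kappa_{ab}$ are linearly independent.
\item For large $u$, the twelve elements $A_n\kappa_{ab}$ with $n+a+b=6$ are linearly independent.
\item For $\fso_5$ and large $u$, these twelve elements and the coefficients of order $6$ of $\xi_B(t_1)\wedge\xi_A(t_2)$ and $\Theta(t_1,t_2)$ span a space of dimension at least $21$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict to arcs starting at a point with $A=0$ and $B=1$. Such a point lies on no root hyperplane, so $A,B$ are local coordinates there. Let $(g_B^1,g_A^1)$ and $(g_B^2,g_A^2)$ be the components of the local solutions with initial values $(1,0)$ and $(0,1)$. In this basis $\xi_j(t)=(g_j^1(t),g_j^2(t))$. The form $g_A\,dA+g_B\,dB$ is closed for each solution, because the Jacobian matrix of $f$ is symmetric. Together with homogeneity this gives, along $A=0$,
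\begin{equation}\label{initial}
g_B^1=B^{q/m},\quad g_A^2=B^{(q+m-1)/m},\quad g_A^1=g_B^2=0,\quad \frac{\partial g_B^2}{\partial A}=\frac{q+m-1}{m}B^{(q-1)/m}.
\end{equation}

(1) By \eqref{initial}, the functions $g_B^1,g_B^2$ are local coordinates. So their Taylor coefficients of positive order along the arc are algebraically independent. The $\kappa_{ab}$ are the $2\times2$ minors of the matrix of Taylor coefficients, whose first column is $(1,0)$.

(2) Put $Y=B^{q/m}$ and $Z=Y^{1-1/q}$. By \eqref{initial}, $\kappa_{ab}$ vanishes when $A(t)=0$. In its part linear in the $A_n$, the coefficient of $A_1$ is a fixed nonzero constant times
\[
c(\kappa_{ab})=Y_aZ_{b-1}-Y_bZ_{a-1}.
\]
In the coordinates $Y_1,Y_2,\dots$ these polynomials tend to $Y_aY_{b-1}-Y_bY_{a-1}$ as $q\to\infty$, where $Y_0=1$ and $Y_{-1}=0$. The limits are independent, being triangular in $a$ for fixed $a+b$. So for large $u$ the map $c$ is injective on the span of the $\kappa_{ab}$ with $a+b\le6$.

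Suppose that $\sum_{n\ge0}A_n\kappa^{(n)}=0$ with $\kappa^{(n)}$ in this span, and take the part of the restriction which is quadratic in the $A_n$. The coefficient of $A_1^2$ gives $\kappa^{(1)}=0$. The coefficient of $A_1A_n$ then gives $\kappa^{(n)}=0$ for $n\ge2$. The original relation now gives $\kappa^{(0)}=0$.

(3) Restrict further to $A(t)=0$. The twelve elements vanish, and the two series become $B(t_1)^aB(t_2)^b$ with $(a,b)=(\frac q2,\frac{q+1}2)$ and $(a,b)=(s,s')$. In both cases $a+b=q+\frac12$. We must show that their coefficients of order $6$ span at least $9$ dimensions.

Expand in the coefficients of $\log B(t)$. The dimension in question is then the rank, in degree $6$, of the homomorphism
\[
\CC[\pi_1,\pi_2,\dots]\to\CC[t_1,t_2]\times\CC[t_1,t_2],\qquad \pi_n\mapsto \frac{at_1^n+bt_2^n}{a+b}\quad\text{in each factor}.
\]
The images are the moments of a distribution on two points. Replace the $\pi_n$ with $n\geq2$ by the central moments $c_n$. For a suitable nonzero multiple $v$ of $t_1-t_2$ we have
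\[
c_2=v^2,\quad c_3=\beta v^3,\quad c_4=(\beta^2+1)v^4,\quad c_5=(\beta^3+2\beta)v^5,\qquad \beta^2=\frac{(a-b)^2}{ab}.
\]
The two values of $\beta^2$ are $1/(q^2+q)$ and $(2q+3)^2/(8q^2+6q)$. They are nonzero and distinct. Hence the nine monomials
\[
\pi_1^6,\quad \pi_1^4c_2,\quad \pi_1^3c_3,\quad \pi_1^2c_2^2,\quad \pi_1^2c_4,\quad \pi_1c_2c_3,\quad \pi_1c_5,\quad c_2^3,\quad c_3^2
\]
have independent images.
\end{proof}

\subsection{Comparison with the vacuum character}\label{ss:vac}
Let $H_P$ be the Hilbert series of $P$ for conformal weight. Put $\theta(Q)=\sum_\lambda Q^{\hgt\lambda}$, where $\lambda$ runs over the weights of $\frg$ with multiplicity. By \eqref{series}, $\wt N$ has Hilbert series $Q^u\theta H_P$. By \eqref{char},
\begin{equation}\label{vac}
\ch V_u=H_P\prod_{n\ge1}\prod_\lambda(1-Q^{nu+\hgt\lambda})=H_P\big(1-Q^u\theta+Q^{2u}\theta_2+\cdots\big),
\end{equation}
where $\theta_2=\frac12(\theta(Q)^2-\theta(Q^2))-\theta(Q)$. The omitted terms have degree at least $3u-6$ for $\fso_5$ and $3u-12$ for $G_2$. Below these degrees, classical freeness would force $\ker(\iota:\wt N\to P)$ to have Hilbert series $Q^{2u}\theta_2H_P$.

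\sss{Proof of Theorem~\ref{th:so5}}
Here $q\ge4$, and
\[
\theta_2=Q^{-5}(1+2Q+3Q^2+4Q^3+5Q^4+5Q^5+\cdots),\qquad H_P=1+Q^2+Q^3+3Q^4+3Q^5+\cdots .
\]
So the coefficient of $Q^{2u}$ in $Q^{2u}\theta_2H_P$ is $21$.

In the bidegrees $(2q+3,0)$, $(2q+2,2)$ and $(2q+1,4)$ the kernel has dimension at least $E(2,0)=2$, $E(1,2)=6$ and $E(0,4)=11$. Formula \eqref{E} holds in these bidegrees for all $q\ge4$, because for $\ell=0,2,4$ the polynomial $p_\ell$ has degree at most $8$ and $p_\ell+(1-z^2)p_{<\ell}$ has degree at most $5$. In bidegree $(2q,6)$ the kernel contains the three elements $g_{B,a}\xi_{B,b}-g_{B,b}\xi_{B,a}$ with $a<b$ and $a+b=6$. They are independent by Lemma~\ref{l:indep}(1). All four bidegrees have conformal weight $2u$, and $2+6+11+3=22>21$. \qed

\sss{Proof of Theorem~\ref{th:main} for $G_2$}
Here $u=2q+5$, and
\begin{align*}
\theta_2&=Q^{-9}(1+Q+2Q^2+3Q^3+4Q^4+5Q^5+6Q^6+6Q^7+\cdots),\\
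H_P&=1+Q^2+Q^3+2Q^4+2Q^5+5Q^6+5Q^7+\cdots .
\end{align*}
So the coefficient of $Q^{2u-2}$ in $Q^{2u}\theta_2H_P$ is $35$. Let $u$ be large. In the bidegrees $(2q+4,0)$, $(2q+3,2)$ and $(2q+2,4)$ the kernel has dimension at least $E(2,0)=1$, $E(1,2)=6$ and $E(0,4)=13$. In the bidegrees $(2q+1,6)$ and $(2q,8)$ it has dimension at least $12$ and $4$, by Lemma~\ref{l:indep}. The total in conformal weight $2u-2$ is at least $36$. \qed

\subsection{Comparison with all characters}
For the passage to higher rank we need a failure in one fixed order.

\begin{prop}\label{p:B2}
For $\frg=\fso_5$ and large $u$ we have $\dim J_6\ge1+\sum_M\dim M_6$.
\end{prop}

\begin{proof}
By \eqref{series}, the sum of $\dim P-\dim N$ over the bidegrees $(w,6)$ with $w\le2q+1$ is
\[
\sum_ap_{6,a}\Big(\Big\lfloor\frac{(2q+3-a)^2}4\Big\rfloor-\binom{q+3-a}2\Big)-\sum_{\ell<6}\sum_ap_{\ell,a}(2q+3-2a).
\]
The first sum is $65\binom{q+1}2-277$ and the second is $148q-384$. By Lemma~\ref{l:indep}, the kernel of $\iota$ has dimension at least $3$ in bidegree $(2q,6)$ and at least $21$ in bidegree $(2q+1,6)$. Hence
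\begin{equation}\label{131}
\dim J_6\ge65\binom{q+1}2-148q+131 .
\end{equation}

The simple modules correspond to triples of positive integers with $n_0+2n_1+n_2=u$, up to the exchange of $n_0$ and $n_2$. Here $n_i$ is the value of $\sigma$ on the $i$-th affine simple root. By the denominator identity, $(Q)_\infty^2\ch M$ is an alternating sum over the affine Weyl group. Elements involving all three simple reflections contribute only in degrees greater than $u/2$. So for large $u$ we have, modulo $Q^7$,
\begin{multline*}
(Q)_\infty^2\ch M\equiv 1-Q^{n_0}-Q^{n_1}-Q^{n_2}+Q^{n_0+n_2}\\
+\sum_{i=0,2}\big(Q^{3n_1+n_i}+Q^{n_1+2n_i}-Q^{4n_1+2n_i}-Q^{3n_1+3n_i}\big).
\end{multline*}
There are $q(q+1)$ triples. For $1\le j\le6$, the number with $n_1=j$ is $2q+2-2j$, and the number with $n_2=j$ is $q+1-\lceil j/2\rceil$. The number with $n_0+n_2=j$ is $j-1$ for odd $j$ and $0$ for even $j$. Summing and dividing by $2$ gives
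\[
(Q)_\infty^2\sum_M\ch M\equiv\binom{q+1}2-2q(Q+\cdots+Q^6)+Q^2+5Q^3+6Q^4+11Q^5+8Q^6 .
\]
The coefficients of $(Q)_\infty^{-2}$ begin $1,2,5,10,20,36,65$. Therefore
\[
\sum_M\dim M_6=65\binom{q+1}2-148q+130 ,
\]
and comparison with \eqref{131} finishes the proof.
\end{proof}

\section{The arc algebra in higher rank}

This section contains the proof of Theorem~\ref{th:excess}. We consider only orders $\ell\le6$, and all series in $Q$ are taken modulo $Q^7$.

\subsection{A complex of reflexive modules}
\sss{Definition}
Put $\cP=S\otimes_OP\subset\cF$ and $\cN=S\otimes_ON\subset\frh^*\otimes\cF[1/\Delta]$. The part of order $\ell$ of the image of $\Lambda^i_\cP\cN$ in $\Lambda^i\frh^*\otimes\cF[1/\Delta]$ is a finitely generated $S$-module. Let $\cM^i_\ell$ be its reflexive hull. We grade it by polynomial degree, with $\frh^*$ in degree zero. For a finitely generated graded $S$-module $\cL$, let $\num\cL\in\ZZ[y^{\pm1}]$ be its Hilbert series multiplied by $(1-y)^r$.

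These modules come from finitely generated $S[\nu]$-modules. By generic freeness, the Hilbert series of $\cM^i_\ell$ and of $\Ext^j_S(\cM^i_\ell,S)$ are independent of $\nu$ outside a finite set. For such generic $\nu$ put
\[
K_\Phi(y,T)=\sum_{i,\ell}(-T)^iQ^\ell\num\cM^i_\ell .
\]

The construction makes sense for any root system in $\frh$, whether or not it spans $\frh$. It takes orthogonal sums to external tensor products, so $K$ is multiplicative. The empty root system on a line gives $(1-T)/\prod_{n\ge1}(1-yQ^n)$. Rescaling the roots only rescales $\nu$. Thus for an irreducible root system spanning $\frh$, the series $K_\Phi$ depends only on the type of $\Phi$.

\begin{prop}\label{p:euler}
Let $\Phi$ be the root system of $\frg$. Then $K_\Phi$ vanishes to order at least $r$ at $y=T=1$. Let $\chi_\Phi(u)$ be its homogeneous part of degree $r$ in $(1-y,1-T)$, evaluated at $(1,u)$. Coefficientwise in $Q$,
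\[
|W|\sum_\ell\dim J_\ell\,Q^\ell\ \ge\ \chi_\Phi(u)-O(u^{r-3}).
\]
If $r\le2$ and $u$ is large, the left side equals $\chi_\Phi(u)$.
\end{prop}

\begin{proof}
Let $\nu=u/h^\vee$ with $u$ large. Contraction with $f$ has degree $u$ and gives a complex
\[
0\to\cM^r_\ell(-ru)\to\cdots\to\cM^1_\ell(-u)\to\cM^0_\ell=\cP_\ell\to 0 .
\]
Exterior multiplication by $\varepsilon_j=\xi_{j,0}$ is a homotopy from $g_j$ to zero. So the homology has finite length, and $(1-y)^r$ divides $K_\Phi(y,y^u)$. As this holds for infinitely many $u$, the order of vanishing of $K_\Phi$ is at least $r$. The Euler characteristic of the complex is the coefficient of $Q^\ell$ in $\chi_\Phi(u)$. By \eqref{coker}, $H_0$ is a quotient of $S\otimes_OJ_\ell$, which has dimension $|W|\dim J_\ell$.

Let $\fm\subset S$ be the ideal of the origin. Since the homology has finite length, there is a spectral sequence with terms $H^j_\fm(\cM^i_\ell)(-iu)$ converging to $H_{i-j}$. In particular the homology lies in degrees of absolute value $O(u)$. Only terms with $j<r$ contribute to $H_{>0}$. These are dual to $\Ext^{r-j}_S(\cM^i_\ell,S)$ up to a shift. A reflexive module is locally free in codimension two, so these $\Ext$ modules have dimension at most $r-3$. Their Hilbert series do not depend on $u$. Hence $\dim H_{>0}=O(u^{r-3})$, which proves the inequality.

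If $r\le2$, the $\Ext$ modules vanish. Moreover $\cN_\ell$ is free, by Lemma~\ref{l:pres} if $r=2$ and because it is torsion-free if $r=1$. So $\cM^1_\ell=\cN_\ell$ and $H_0=S\otimes_OJ_\ell$.
\end{proof}

\subsection{Local structure}
A {\em flat} is an intersection $X$ of root hyperplanes. Let $\Phi_X$ be the set of roots vanishing on $X$, let $W_X$ be its Weyl group, and let $X^\circ\subset X$ be the locus where no other root vanishes. The systems $\Phi_X$ are the {\em parabolic} subsystems. Let $\Omega_X$, $\Psi_X$ and $\cN_X$ be the objects attached to $\Phi_X\subset\frh$. We use the standard normal form of a nonresonant logarithmic connection; compare \cite{CHL}.

\begin{lemma}\label{l:gauge}
Let $\nu\notin\QQ$ and $p\in X^\circ$.
\begin{enumerate}
\item There is an invertible holomorphic matrix $\wt G$ near $p$ such that $\cN=\cN_X\wt G^{-1}$ over the ring of holomorphic germs at $p$.
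\item If $X=\ker\alpha$ is a hyperplane, then (1) holds with a matrix $G_X=1+\alpha G_1+\alpha^2G_2+\cdots$ independent of $p$, where $G_n$ is regular on $X^\circ$ and homogeneous of degree $-n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=x'+x''\in X\oplus X^\perp$, and let $\vartheta$ be the Euler field in $x''$. Then $\Omega(\vartheta)=R+O(x'')$ is holomorphic at $p$, where $R=\nu\sum_{\alpha\in\Phi_X^+}\alpha\otimes\alpha$. The eigenvalues of $\operatorname{ad}R$ lie in $\nu\QQ$, so none is a nonzero integer. Hence the equation $\vartheta G=\Omega(\vartheta)G-GR$ has a unique solution $G=1+O(x'')$. It converges, because the equation is regular singular. Its Taylor coefficients in $x''$ are regular on $X^\circ$. By uniqueness it is $W_X$-equivariant and homogeneous of degree zero.

The form $\wt\Omega=G^{-1}\Omega G-G^{-1}dG$ satisfies $\wt\Omega(\vartheta)=R$. By integrability its Lie derivative along $\vartheta$ is $[R,\wt\Omega]$. So $\wt\Omega$ equals its part of degree zero in $x''$:
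\[
\wt\Omega=\Omega_X+\omega,\qquad \omega=\nu\sum_{\beta\in\Phi^+\setminus\Phi_X}d\log\beta(x')\,\beta\otimes\beta .
\]
The form $\omega$ commutes with $W_X$, hence with $\Omega_X$, and is integrable. Locally $\omega=d\gamma\,\gamma^{-1}$ for an invertible $\gamma(x')$ commuting with $W_X$. Put $\wt G=G\gamma$. Then $\Psi(t)=\wt G(x(t))\Psi_X(t)\wt G(x)^{-1}$, so
\[
\xi_j(t)=(\varepsilon_j\wt G)(x(t))\,\Psi_X(t)\,\wt G(x)^{-1}.
\]
The map $\frh/W_X\to\frh/W$ is \'etale at $p$. So near $p$ the algebra $\cP$ is the same for $\Phi$ and $\Phi_X$, and the $\nabla e_j$ form a basis of the $W_X$-equivariant vector fields over the invariant germs. The fields $\wt G^{-1}\nabla e_j$ form another such basis. Therefore the $\varepsilon_j\wt G$ differ from the covectors $\varepsilon_j$ of $\Phi_X$ by an invertible matrix of invariant germs. The Taylor coefficients of an invariant germ along $x(t)$ lie in $\cP$ locally. This proves (1).

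If $X$ is a hyperplane, $\gamma$ preserves the decomposition $\frh=X\oplus\CC\alpha$, and hence preserves $\cN_X$. So we may take $G_X=G$.
\end{proof}

\subsection{Reduction to rank two}
Below, $H$ runs over the root hyperplanes of $\Phi$ and $X$ over its flats of codimension two. For a function $F$ on parabolic subsystems put
\[
F^\circ(H)=F(\Phi_H)-F(\emptyset),\qquad F^\circ(X)=F(\Phi_X)-F(\emptyset)-\sum_{H\supset X}F^\circ(H).
\]
We call $F$ {\em local} if
\begin{equation}\label{local}
F(\Phi)=F(\emptyset)+\sum_HF^\circ(H)+\sum_XF^\circ(X).
\end{equation}
If $F(\Phi')$ depends only on the intersection of $\Phi'$ with a fixed parabolic subsystem of rank at most two, then $F$ is local. Sums of local functions are local.

For a parabolic subsystem $\Phi'$, let $K(\Phi')$ be the series $K$ of $\Phi'$ regarded as a root system in $\frh$.

\begin{prop}\label{p:local}
The function $K(\Phi')$ is local modulo $(1-y)^3$.
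\end{prop}

\begin{proof}
Fix $i$, $\ell$ and a generic irrational $\nu$. Let $U=\Lambda^i\frh^*\otimes(\cF_+)_\ell$, and let $\cL(\Phi')\subset U\otimes S[1/\Delta]$ be the module $\cM^i_\ell$ of $\Phi'$. Choose $n$ so that $\cL^+=\Delta^{-n}\,U\otimes S$ contains every $\cL(\Phi')$. Let $\cQ_H(\Phi')$ be the image of $\cL^+$ in the localization of $\cL^+/\cL(\Phi')$ at the generic point of $H$. Reflexivity gives an exact sequence
\[
0\to\cL(\Phi')\to\cL^+\to\bigoplus_H\cQ_H(\Phi')\to\cC(\Phi')\to0,
\]
where $\cC(\Phi')$ is supported on the flats of codimension two.

Write $\Phi'_H=\Phi'\cap\Phi_H$ and $\Phi'_X=\Phi'\cap\Phi_X$. Lemma~\ref{l:gauge}(2) for $\Phi'$ gives a graded isomorphism
\[
\varphi_H(\Phi'):\cQ_H(\Phi'_H)|_{H^\circ}\to\cQ_H(\Phi')|_{H^\circ};
\]
when $\Phi'_H$ is empty we take the identity. It lets us regard $\cQ_H(\Phi'_H)$ and $\cQ_H(\Phi')$ as submodules of one module. Let $\ind_X\varphi_H(\Phi')$ be the length of the second modulo their intersection, minus the length of the first modulo their intersection, at the generic point of $X\subset H$. Put
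\[
m_X(\Phi')=\operatorname{length}_X\cC(\Phi')-\sum_{H\supset X}\ind_X\varphi_H(\Phi').
\]
For a module supported on the flats $X$, the polynomial $\num$ is congruent modulo $(1-y)^3$ to $(1-y)^2$ times the sum of the generic lengths. Hence
\[
\num\cL(\Phi')\equiv\num\cL^+-\sum_H\num\cQ_H(\Phi'_H)+(1-y)^2\sum_Xm_X(\Phi').
\]
The proposition follows once we show that $m_X(\Phi')=m_X(\Phi'_X)$.

We may compute these lengths in the ring of holomorphic germs at a point of $X^\circ$, localized at the ideal of $X$. The matrix $\wt G$ of Lemma~\ref{l:gauge}(1) induces an automorphism $\psi$ of $\cL^+$ taking $\cL(\Phi'_X)$ to $\cL(\Phi')$. It identifies the modules $\cQ_H$ and $\cC$ of the two systems. So it suffices to show that for each $H=\ker\alpha\supset X$ the automorphism
\[
\Gamma=\varphi_H(\Phi')^{-1}\,\psi\,\varphi_H(\Phi'_X)
\]
of the generic stalk $\cQ$ of $\cQ_H(\Phi'_H)$ has index zero along $X$.

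Up to sign, this index is the valuation along $X$ of the determinant of $\Gamma$ on $\bigoplus_j\alpha^j\cQ/\alpha^{j+1}\cQ$; see \cite[Appendix A.2]{Fu}. Each summand is a quotient of $U$ tensored with the field of meromorphic germs on $H$. Since $G_H\equiv1\bmod\alpha$, the action of $\Gamma$ on it is induced by $\psi|_H$. Both $\psi|_H$ and its inverse are holomorphic along $X$. The determinant on any quotient is therefore a unit, and the index is zero.
\end{proof}

\sss{The sum of the characters}
For a parabolic subsystem $\Phi'$ define a polynomial in $u$ by
\[
\Lambda(\Phi')=(Q)_\infty^{-r}\sum_{Y\subset\Phi'^+}(-1)^{|Y|}u^{r-\rk Y}\sum_nQ^{\sum_{\alpha\in Y}|n(\alpha)|},
\]
where $n$ runs over the maps $Y\to\ZZ$ that extend to linear functions on the span of $Y$. This expression is multiplicative for orthogonal sums. It is local up to terms of degree at most $r-3$ in $u$, since those are the only terms involving subsets $Y$ of rank at least three.

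\begin{lemma}\label{l:count}
For large $u$ we have $|W|\sum_M\ch M=\Lambda(\Phi)$ modulo $Q^7$.
\end{lemma}

\begin{proof}
For $a\in\ZZ/u$ let $|a|$ be the least absolute value of a representative. By \eqref{char}, modulo $Q^7$ the left side is
\[
(Q)_\infty^{-r}\sum_{\sigma\in P^\vee/uP^\vee}\ \prod_{\alpha>0}\big(1-Q^{|\alpha(\sigma)|}\big).
\]
Expanding the product, we must count the $\sigma$ with $\alpha(\sigma)\equiv n(\alpha)$ for $\alpha\in Y$, where $|n(\alpha)|\le6$. For large $u$ there are none unless $n$ extends linearly. The torsion of $\ZZ\Phi/\ZZ Y$ involves only bad primes \cite[I.4]{SS}. These divide $r^\vee h^\vee$, so they do not divide $u$. Hence there are exactly $u^{r-\rk Y}$ solutions when $n$ extends.
\end{proof}

\sss{Proof of Theorems~\ref{th:excess} and~\ref{th:main}}
For $r=2$, Theorem~\ref{th:excess} follows from Proposition~\ref{p:B2}. Let $r\ge3$.

The parabolic subsystems of rank two have type $A_1\times A_1$, $A_2$ or $B_2$, and at least one has type $B_2$. If $\Phi'=\Phi$ or $\rk\Phi'\le2$, then $K(\Phi')$ vanishes to order at least $r$ at $y=T=1$, by Proposition~\ref{p:euler} and multiplicativity. Define $\chi(\Phi')$ from its part of degree $r$, as in that proposition. By Proposition~\ref{p:local}, $\chi$ satisfies \eqref{local} up to terms of degree at most $r-3$ in $u$. The same therefore holds for $\delta=\chi-\Lambda$.

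For both $\chi$ and $\Lambda$, a line with no roots contributes the factor $u/(Q)_\infty$. So $\delta(\emptyset)=0$, and for irreducible $\Phi'$ of rank at most two
\[
\delta(\Phi')=\big(u/(Q)_\infty\big)^{r-\rk\Phi'}\,\delta_{\Phi'},
\]
where $\delta_{\Phi'}$ is the corresponding polynomial for the simple Lie algebra of type $\Phi'$. By Proposition~\ref{p:euler} and Lemma~\ref{l:count}, the coefficient of $Q^\ell$ in $\delta_{\Phi'}$ equals $|W_{\Phi'}|\,(\dim J_\ell-\sum_M\dim M_\ell)$ for that Lie algebra, at all its large admissible $u$.

The Virasoro models $(2,u)$ are classically free \cite{EH}. So $\delta_{A_1}=0$ by Theorem~\ref{th:modules}. By multiplicativity $\delta$ also vanishes on $A_1\times A_1$. By the inequality in Theorem~\ref{th:modules}, the coefficients of $\delta_{A_2}$ and $\delta_{B_2}$ are nonnegative for infinitely many positive $u$. Being polynomials, they are nonnegative for all large $u$. In the same way Proposition~\ref{p:B2} shows that the coefficient of $Q^6$ in $\delta_{B_2}$ is at least $1$ for large $u$. Now \eqref{local} reads
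\[
\delta(\Phi)=\big(u/(Q)_\infty\big)^{r-2}\sum_X\delta_{\Phi_X}+O(u^{r-3}),
\]
so the coefficient of $Q^6$ in $\delta(\Phi)$ is at least $u^{r-2}-O(u^{r-3})$. Proposition~\ref{p:euler} and Lemma~\ref{l:count} for $\frg$ give Theorem~\ref{th:excess}.

By Theorem~\ref{th:modules}, $V_u$ is then not classically free for large $u$ in types $B_r$, $C_r$ and $F_4$. Type $G_2$ was treated in Section~\ref{ss:vac}. \qed

\section{A conjecture for small denominators}\label{s:conj}

The syzygies $\Theta(t_1,t_2)$ separate the long and short components of the discriminant. They have no analogue when $\frg$ is simply laced, and our results leave the conjecture of \cite{KLS} open for principal $W$-algebras of those types. In the other types we expect Theorem~\ref{th:so5} to be typical.

\begin{conj}
If $\frg$ is not simply laced, then $V_u$ is classically free only when it is trivial or a Virasoro minimal model.
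\end{conj}

By Theorem~\ref{th:main}, finitely many values of $u$ remain to be checked for each $\frg$.

\end{document}
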